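\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gr}{\operatorname{Gr}_{2,4}}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\diag}{diag}
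\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PO}{PO}

\begin{document}

\title[Planes in four space without measure rigidity]{Planes in four space and their CM points without measure rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational plane in $\R^4$ determines a point of the Grassmannian and the shapes of four lattices of rank two. Aka, Einsiedler and Wieser showed that these five objects equidistribute jointly under splitting conditions at two primes. Their proof rests on the classification of joinings by Einsiedler and Lindenstrauss. We give a short proof of the same theorem, in which the classification is replaced by a counting argument based on the mean ergodic theorem and the Howe--Moore theorem.
\end{abstract}

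\maketitle

\section{Introduction}

A plane $L\subseteq\R^4$ through the origin is rational if $L(\Z)=L\cap\Z^4$ is a lattice in $L$. The squared covolume of this lattice is the discriminant of $L$. We study the finite set $\mathcal{R}_D\subseteq\Gr(\R)$ of rational planes of discriminant $D$, where
\[
D\in\mathbb{D}=\{D\in\N: D\not\equiv 0,7,12,15 \bmod 16\}.
\]

The \textbf{shape} $[\Lambda]$ of a Euclidean lattice $\Lambda$ of rank two is its similarity class, a point of
\[
\mathcal{X}_2=\PGL_2(\Z)\backslash\PGL_2(\R)/\PO(2).
\]
Two shapes attached to $L$ are $[L(\Z)]$ and $[L^\perp(\Z)]$. To obtain two more, identify $\R^4$ with the Hamiltonian quaternions and $\R^3$ with the pure quaternions, and write $\im$ for the pure part. If $x,y$ is a basis of $L(\Z)$, the \textbf{Klein vectors}
\begin{equation}\label{eq:klein}
a_1(L)=\im(x\overline{y}),\qquad a_2(L)=\im(\overline{y}x)
\end{equation}
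lie in $\Z^3$ and are determined by $L$ up to a common sign. For non-zero $v\in\Z^3$ put $\Lambda_v=v^\perp\cap\Z^3$. We give a new proof of the main theorem of \cite{AEW}.

\begin{theorem}[Aka, Einsiedler, Wieser]\label{thm:main}
Fix odd primes $p\neq q$, and let $D\to\infty$ through those $D\in\mathbb{D}$ for which $-D$ is a non-zero square modulo both $p$ and $q$. Then the normalized counting measures on
\[
\mathcal{J}_D=\big\{\big(L,[L(\Z)],[L^\perp(\Z)],[\Lambda_{a_1(L)}],[\Lambda_{a_2(L)}]\big):L\in\mathcal{R}_D\big\}
\]
converge in the weak$^*$ topology to the uniform probability measure on $\Gr(\R)\times\mathcal{X}_2^4$.
\end{theorem}

The uniform measure is the product of the $\SO_4(\R)$-invariant probability measure and four copies of the normalized hyperbolic area. The discriminant is not assumed to be square-free.

With an additional average over the discriminant, the distribution of planes and their shapes was studied by Maass \cite{Maass} and Schmidt \cite{Schmidt}. For individual discriminants the subject begins with Linnik's theorems \cite{Linnik} on integer points on spheres and on CM points, whose splitting condition was removed by Duke \cite{Duke}. Aka, Einsiedler and Shapira \cite{AES} coupled these two problems through the pairs $(v/\|v\|,[\Lambda_v])$. Their proof, the proof of Theorem~\ref{thm:main} in \cite{AEW}, and the recent work of Aka, Andritsch and Wieser \cite{AAW} in signature $(1,3)$ all pass from individual to joint equidistribution by means of the joinings theorem of Einsiedler and Lindenstrauss \cite{EL}. For two factors there is also an analytic approach, due to Blomer and Brumley \cite{BB} and to Blomer, Brumley and Radziwi{\l}{\l} \cite{BBR}, which requires information on zeros of $L$-functions.

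Our proof uses no classification of measures and no result on joint equidistribution, and it quotes no lemma from \cite{AEW}. As in that paper, we take as given the count of sums of three squares \eqref{eq:siegel} and Linnik's theorem in a single factor (Theorem~\ref{thm:linnik}). Beyond these and basic facts on quaternion algebras, we need only the ergodic decomposition, the mean ergodic theorem and the Howe--Moore theorem \eqref{eq:HM}.

\begin{remark}[Idea of the proof]
Two copies of a class group act on the Klein vectors. An element $(s,t)$ moves the two vectors and the four shapes by
\[
s,\quad t,\quad st^{-1},\quad st,\quad s^2,\quad t^2.
\]
Coordinates with non-proportional exponents are easy to separate, so the difficulty lies in the pair $(s,s^2)$. This pair leads to points $(x,y)$ in a product of two homogeneous spaces, moved by $(a,a^2)$ and $(b,b^2)$, where $a$ is $p$-adic and $b$ is $q$-adic.

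Displace $y$ by $p$-adic unipotent elements that are far from each other. These commute with $b$, so the $b^2$-orbits of the displaced points are almost uncorrelated. By Cauchy--Schwarz, only boundedly many of them can correlate with the $b$-orbit of a given $x$. Any dependence between $x$ and $y$ would therefore force the $a$-orbit of $x$ to nearly determine the $a^2$-orbit of $y$. This is impossible, since there are about $p^{2n}$ orbit segments of length $n$ of the first kind and $p^{4n}$ of the second. The argument is carried out in Proposition~\ref{prop:speeds}, which is the main new step.
\end{remark}

\begin{remark}[Sources]
The Klein map, the above pattern of exponents and the idea of discarding very imprimitive pairs are from \cite{AEW}. The action of the class group on integer points is classical; see Ellenberg, Michel and Venkatesh \cite{EMV}, where the planes $\{z:vz=zw\}$ also appear. Playing a large deviation bound against a count of orbit segments is Linnik's method as presented in \cite{EMV}; Kim \cite{Kim} has recently applied a strategy of this type, with many split primes, to the mixing conjecture. Averaging along an element that commutes with a unipotent subgroup is a standard device in measure rigidity \cite{KS,Lin}. Disjointness has been deduced from a mismatch of entropies before, for instance in \cite{EW}. Lemma~\ref{lem:directions} is a form of the familiar disjointness, in the sense of \cite{Fur}, of ergodic and trivial systems, and we claim no novelty for it.
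\end{remark}

\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:klein} obtains all four lattices from one construction and shows that very imprimitive cases are rare.
\item Section~\ref{sec:cm} describes how the class group moves the Klein vectors and the shapes.
\item Section~\ref{sec:dyn} states Linnik's theorem and our dynamical result, Theorem~\ref{thm:dyn}.
\item Section~\ref{sec:deduction} deduces Theorem~\ref{thm:main} from these two statements.
\item Section~\ref{sec:proof} proves Theorem~\ref{thm:dyn}.
\end{itemize}

\section{The Klein map}\label{sec:klein}

\subsection{One construction for four planes}
Let $\HH$ be the algebra of Hamiltonian quaternions over $\Q$, with reduced norm $\Nr$ and reduced trace $\Tr$, and let $\OO=\Z+\Z\ii+\Z\jj+\Z\kk=\Z^4$. For quaternions $x,y$, the linear map $z\mapsto xzy$ has trace $\Tr(x)\Tr(y)$.

Let $v,w\in\R^3$ have the same norm $D>0$, so that $v^2=w^2=-D$, and set
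\[
P(v,w)=\{z\in\R^4: vz=zw\}.
\]
The map $z\mapsto vzw/D$ is an isometric involution of trace zero. Its eigenspaces for $-1$ and $1$ are $P(v,w)$ and $P(v,-w)$. Hence $P(v,w)$ is a plane depending continuously on $(v,w)$, and
\begin{equation}\label{eq:perp}
P(v,-w)=P(v,w)^\perp,\qquad P(v,-v)=v^\perp\cap\R^3,
\end{equation}
the latter because orthogonal pure quaternions anticommute. For non-zero quaternions $\gamma,\delta$ the definition gives
\begin{equation}\label{eq:equiv}
P(\gamma^{-1}v\gamma,\delta^{-1}w\delta)=\gamma^{-1}P(v,w)\delta.
\end{equation}
Every rotation of $\R^4$ has the form $z\mapsto\gamma^{-1}z\delta$. So $P:\Sp\times\Sp\to\Gr(\R)$ sends the uniform measure to the uniform measure.

\subsection{Integer points}
Put $\mathcal{H}_D=\{v\in\Z^3:\Nr(v)=D\}$ and
\[
\mathcal{W}=\{(v,w)\in\Z^3\times\Z^3: v\equiv w \bmod 2\}.
\]
Let $\mathcal{P}_D$ be the set of primitive vectors of the lattice $\mathcal{W}$ that lie in $\mathcal{H}_D\times\mathcal{H}_D$.

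\begin{lemma}[Parametrizing planes]\label{lem:klein}
The map $L\mapsto\pm(a_1(L),a_2(L))$ is a bijection $\mathcal{R}_D\to\mathcal{P}_D/\{\pm1\}$ with inverse $P$.
\end{lemma}

\begin{proof}
Write $x=x_0+x'$ and $y=y_0+y'$ with $x',y'$ pure, and put $\alpha=y_0x'-x_0y'$ and $\beta=x'\times y'$. Up to signs, the entries of $\alpha$ and $\beta$ are the six Pl\"ucker coordinates of $x\wedge y$, and the Pl\"ucker relation reads $\alpha\cdot\beta=0$. Thus the planes in $\mathcal{R}_D$ correspond to the primitive vectors $\pm(\alpha,\beta)\in\Z^6$ with $\alpha\cdot\beta=0$ and $\|\alpha\|^2+\|\beta\|^2=D$, that is, with $\|\alpha-\beta\|^2=\|\alpha+\beta\|^2=D$. The pair \eqref{eq:klein} equals $(\alpha-\beta,\alpha+\beta)$, and this formula defines an isomorphism $\Z^6\to\mathcal{W}$. This proves bijectivity.

To find the inverse, subtract a real multiple of $x$ from $y$ so that $x\perp y$. This does not change \eqref{eq:klein}. Now $a_1=x\overline{y}=-y\overline{x}$ and $a_2=\overline{y}x=-\overline{x}y$, so $a_1x=xa_2$ and $a_1y=ya_2$. Hence $L=P(a_1,a_2)$.
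\end{proof}

For any $v,w\in\mathcal{H}_D$ let $\Lambda(v,w)=P(v,w)\cap\OO$, a lattice of rank two. By \eqref{eq:perp}, the four lattices attached to the plane with Klein vectors $(v,w)$ are
\begin{equation}\label{eq:four}
\Lambda(v,w),\quad\Lambda(v,-w),\quad\Lambda(v,-v),\quad\Lambda(w,-w).
\end{equation}

\subsection{Primitivity}
Left multiplication by $v$ preserves $\Lambda(v,w)$. Fix a basis of this lattice and let $\xi(v,w)\in\Mat_2(\Z)$ be the resulting matrix. Its square is $-D$, so it has trace zero and determinant $D$. We write $\cont$ for the greatest common divisor of the entries of an integral vector or matrix.

\begin{lemma}[Common divisors]\label{lem:content}
For $v,w\in\mathcal{H}_D$, the number $c=\cont(\xi(v,w))$ divides $4\cont(v)\cont(w)$.
\end{lemma}

\begin{proof}
We have $c^2\mid D$ and $v\Lambda(v,w)\subseteq c\OO$. For any $z\in\OO$ the element $x=vz+zw$ lies in $\Lambda(v,w)$, so $vzw=vx+Dz\in c\OO$. For $e,e'\in\{\ii,\jj,\kk\}$ the endomorphism $z\mapsto evzwe'$ of $\OO$ is therefore divisible by $c$. So is its trace $\Tr(ev)\Tr(we')=4(e\cdot v)(e'\cdot w)$, and the lemma follows.
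\end{proof}

To $(v,w)\in\mathcal{P}_D$ we attach the six elements
\begin{equation}\label{eq:six}
(\xi_1,\dots,\xi_6)=\big(v,\ w,\ \xi(v,w),\ \xi(v,-w),\ \xi(v,-v),\ \xi(w,-w)\big).
\end{equation}
Call $(v,w)$ \textbf{typical} if $\cont(v),\cont(w)\le D^{1/8}$. In this case Lemma~\ref{lem:content} gives
\begin{equation}\label{eq:large}
D/\cont(\xi_i)^2\ge \tfrac{1}{16}D^{1/2}\qquad(i=1,\dots,6).
\end{equation}

Let $r^*(d)$ be the number of primitive vectors in $\mathcal{H}_d$. By the theorems of Gauss and Siegel \cite{Siegel} (see also \cite[\S1.1]{Wieser}),
\begin{equation}\label{eq:siegel}
|\mathcal{H}_d|\le d^{1/2+o(1)},\qquad r^*(d)=d^{1/2+o(1)}\ \text{ if } d\not\equiv0,4,7 \bmod 8.
\end{equation}

\begin{lemma}[Most pairs are typical]\label{lem:typical}
As $D\to\infty$ in $\mathbb{D}$, we have $|\mathcal{P}_D|\ge D^{1-o(1)}$, and the proportion of typical pairs in $\mathcal{P}_D$ tends to $1$.
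\end{lemma}

\begin{proof}
If $4\nmid D$, then $D\not\equiv7\bmod 8$. Any two primitive vectors of $\mathcal{H}_D$ that are congruent modulo $2$ form a pair in $\mathcal{P}_D$, so $|\mathcal{P}_D|\ge r^*(D)^2/8$.

If $4\mid D$, then $D/4\equiv1,2\bmod4$. The primitive vectors of $\mathcal{H}_{D/4}$ fall into three classes modulo $2$, which have equal size by cyclic permutation of the coordinates. If $v',w'$ lie in different classes, then $(2v',2w')\in\mathcal{P}_D$. So $|\mathcal{P}_D|\ge\frac23r^*(D/4)^2$.

In both cases \eqref{eq:siegel} gives the lower bound. The number of pairs that are not typical is at most
\[
2|\mathcal{H}_D|\sum_{c^2\mid D,\ c>D^{1/8}}|\mathcal{H}_{D/c^2}|\le D^{7/8+o(1)}.\qedhere
\]
\end{proof}

\section{CM points and the class group}\label{sec:cm}

From now on $-D$ is a non-zero square modulo $p$ and modulo $q$. We write $\A=\R\times\A_f$ for the adeles, $g=(g_\infty,g_f)$ for an adelic point, and $\widehat{\Lambda}=\Lambda\otimes\widehat{\Z}$ for a lattice $\Lambda$.

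\subsection{Two adelic quotients}\label{sec:spaces}
For $\BB\in\{\HH,\Mat_2\}$ let $\BB^1$ be the group of elements of reduced norm one, and set
\[
[\BB]=\A^\times\BB^\times(\Q)\backslash\BB^\times(\A),\qquad X=[\HH],\qquad Y=[\Mat_2].
\]
The space $X$ is compact. For $\ell\in\{p,q\}$ fix a ring isomorphism $\OO\otimes\Z_\ell\cong\Mat_2(\Z_\ell)$. Then the commuting elements
\[
a=\diag(p^{-1},p)\in\SL_2(\Q_p),\qquad b=\diag(q^{-1},q)\in\SL_2(\Q_q)
\]
act on both $X$ and $Y$ by right multiplication.

Let $\mathcal{M}\supseteq\OO$ be the Hurwitz order and put $K=\widehat{\mathcal{M}}^\times\cap(1+2\widehat{\mathcal{M}})$. Since $2\mathcal{M}\subseteq\OO$, this is a subgroup of $\widehat{\OO}^\times$. The order $\mathcal{M}$ has class number one \cite[Ch.~11]{Voight}, and its $24$ units map onto the $12$ units of $\mathcal{M}/2\mathcal{M}$ with kernel $\{\pm1\}$. Consequently
\begin{equation}\label{eq:classone}
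\HH^\times(\A_f)=\HH^\times(\Q)K,\qquad \HH^\times(\Q)\cap K=\{\pm1\}.
\end{equation}
As $\A_f^\times=\Q^\times\widehat{\Z}^\times$ and $\widehat{\Z}^\times\subseteq K$, we obtain well-defined continuous maps
\begin{align*}
\pi_X&:X\to\Sp, & \pi_X(g)&=\gamma^{-1}g_\infty\,\ii\, g_\infty^{-1}\gamma\quad\text{if } g_f\in\gamma K,\ \gamma\in\HH^\times(\Q),\\
\pi_Y&:Y\to\mathcal{X}_2, & \pi_Y(g)&=\big[g_\infty^{-1}(\Q^2\cap g_f\widehat{\Z}^2)\big].
\end{align*}
They factor through $X/K\cong\SO_3(\R)$ and $Y/\GL_2(\widehat{\Z})\cong\SL_2(\Z)\backslash\SL_2(\R)$. Hence they send every $\BB^1(\R)$-invariant probability measure to the uniform measure.

\subsection{Torus orbits}
Let $E=\Q(\sqrt{-D})$ and let $C=E^\times\A^\times\backslash\A_E^\times$, a compact abelian group. For $\ell\in\{p,q\}$ choose $r_\ell\in\Z_\ell^\times$ with $r_\ell^2=-D$, and identify $E\otimes\Q_\ell$ with $\Q_\ell^2$ by $\sqrt{-D}\mapsto(r_\ell,-r_\ell)$. Let $\varpi_\ell\in C$ be the class of the idele that is $(\ell^{-1},\ell)$ at $\ell$ and $1$ elsewhere.

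An \textbf{integer point of norm $D$} in $\BB$ will mean an element of $\mathcal{H}_D$ if $\BB=\HH$, and a traceless integral matrix of determinant $D$ if $\BB=\Mat_2$. Such a point $\xi$ defines an embedding $\iota_\xi:E\to\BB(\Q)$ by $\sqrt{-D}\mapsto\xi$. Choose $g_\infty\in\BB^\times(\R)$ and, for $\ell\in\{p,q\}$, elements $g_\ell\in\GL_2(\Z_\ell)$ such that
\[
g_\infty^{-1}\xi g_\infty=\sqrt{D}\,\ii,\qquad g_\ell^{-1}\xi g_\ell=\diag(r_\ell,-r_\ell).
\]
Here $\ii$ stands for the rotation by $\pi/2$ if $\BB=\Mat_2$. The element $g_\ell$ exists because the eigenvalues $\pm r_\ell$ of $\xi$ are distinct modulo $\ell$. Define
\[
\phi_\xi:C\to[\BB],\qquad\phi_\xi(s)=\iota_\xi(s)\,g_\infty g_pg_q.
\]
By construction,
\begin{equation}\label{eq:shift}
\phi_\xi(s\varpi_p)=\phi_\xi(s)a,\qquad\phi_\xi(s\varpi_q)=\phi_\xi(s)b.
\end{equation}

\subsection{Moving vectors and shapes}

\begin{proposition}[The class group action]\label{prop:action}
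There is a continuous action $(s,v)\mapsto s*v$ of $C$ on $\mathcal{H}_D$ such that for all $s,t\in C$ and $v,w\in\mathcal{H}_D$:
\begin{enumerate}
\item[(i)] if $(v,w)\in\mathcal{P}_D$, then $(s*v,t*w)\in\mathcal{P}_D$;
\item[(ii)] $-(s*v)=s^{-1}*(-v)$;
\item[(iii)] $(s*v)/\sqrt{D}=\pi_X(\phi_v(s))$;
\item[(iv)] $[\Lambda(s*v,t*w)]=\pi_Y(\phi_{\xi(v,w)}(st^{-1}))$.
\end{enumerate}
\end{proposition}

\begin{proof}
For an idele $s$ of $E$ write $\iota_v(s_f)=\gamma k$ with $\gamma\in\HH^\times(\Q)$ and $k\in K$. By \eqref{eq:classone} this is possible, and unique up to sign. Since $\gamma k$ commutes with $v$, we may define
\[
s*v=\gamma^{-1}v\gamma=kvk^{-1}.
\]
This element is rational and lies in $\widehat{\OO}$, so it belongs to $\mathcal{H}_D$. If $s'$ is another idele and $\iota_{s*v}(s_f')=\gamma^{-1}\iota_v(s'_f)\gamma=\gamma'k'$, then $\iota_v(s'_fs_f)=\gamma\gamma'k'k$. Hence $(s's)*v=s'*(s*v)$. The stabilizers are open and contain $E^\times$ and $\A^\times$, so we have a continuous action of $C$. Below we also write $\iota_w(t_f)=\delta l$ with $\delta\in\HH^\times(\Q)$ and $l\in K$.

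(i) The ring $\OO/2\OO$ is commutative. Hence conjugation by $(k,l)$ is an automorphism of $\widehat{\mathcal{W}}$, and it preserves primitivity.

(ii) We have $\iota_{-v}(\overline{s})=\iota_v(s)$, and $\overline{s}=s^{-1}$ in $C$.

(iii) This follows from the definition of $\pi_X$, because $g_p,g_q\in K$ and $\iota_v(s_\infty)g_\infty$ conjugates $\ii$ to $v/\sqrt{D}$.

(iv) Let $\xi=\xi(v,w)$ and let $P_\Q$ be the set of rational points of $P(v,w)$. Use the chosen basis of $\Lambda(v,w)$ to identify $P_\Q$ with $\Q^2$, so that $(P_\Q\otimes\A_f)\cap\widehat{\OO}=\widehat{\Z}^2$. Since $vz=zw$ on $P_\Q$, the map $z\mapsto\iota_v(s_f)z\iota_w(t_f)^{-1}$ acts on $P_\Q\otimes\A_f$ as $\iota_\xi(s_ft_f^{-1})$. By \eqref{eq:equiv} and $K\subseteq\widehat{\OO}^\times$,
\begin{align*}
\gamma\Lambda(s*v,t*w)\delta^{-1}
&=P_\Q\cap\gamma\widehat{\OO}\delta^{-1}\\
&=P_\Q\cap\iota_v(s_f)\widehat{\OO}\iota_w(t_f)^{-1}
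=\Q^2\cap\iota_\xi(s_ft_f^{-1})\widehat{\Z}^2.
\end{align*}
The lattice on the left is similar to $\Lambda(s*v,t*w)$. The point $\pi_Y(\phi_\xi(st^{-1}))$ is the shape of the preimage of the lattice on the right under
\[
\iota_\xi(s_\infty t_\infty^{-1})g_\infty:\R^2\to P(v,w),
\]
where $g_\infty$ is the element chosen for $\xi$. This map intertwines the rotation $\ii$ with left multiplication by $v/\sqrt{D}$, which rotates $P(v,w)$ by a right angle. It is therefore a similarity, and (iv) follows.
\end{proof}

\section{The dynamical formulation}\label{sec:dyn}

\subsection{A single factor}
The orbits of $\BB^1(\A)$ on $[\BB]$ are the fibers of the reduced norm $[\BB]\to\A^\times/\Q^\times(\A^\times)^2$. Each carries a unique $\BB^1(\A)$-invariant probability measure, and we call these measures \textbf{homogeneous}. Every $\BB^1(\A)$-invariant probability measure on $[\BB]$ is an average of homogeneous measures.

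Let $m$ be homogeneous and $\ell\in\{p,q\}$. By strong approximation \cite[Ch.~28]{Voight}, the group $\BB^1(\Q)\SL_2(\Q_\ell)$ is dense in $\BB^1(\A)$, so $\SL_2(\Q_\ell)$ acts ergodically for $m$. The Howe--Moore theorem \cite{HoweMoore} then says that for $h,h'\in L^2(m)$
\begin{equation}\label{eq:HM}
\int h(y)h'(yg)\,dm(y)\to\int h\,dm\int h'\,dm\qquad\text{as } g\to\infty\text{ in }\SL_2(\Q_\ell).
\end{equation}
In particular, all non-zero powers of $a$ and of $b$ are mixing for $m$.

We use Linnik's theorem in the following adelic form.

\begin{theorem}[Individual equidistribution, {\cite{Wieser}}]\label{thm:linnik}
Fix $\BB\in\{\HH,\Mat_2\}$ and $\kappa\in\{1,2\}$. Let $\xi$ run through a sequence of integer points in $\BB$ whose norms $D$ satisfy the splitting conditions and $D/\cont(\xi)^2\to\infty$. Push the Haar probability measure of $C$ forward under $s\mapsto\phi_\xi(s^\kappa)$. Then every weak$^*$ limit of these measures is a $\BB^1(\A)$-invariant probability measure on $[\BB]$.
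\end{theorem}

For $\kappa=1$ this is \cite[Thm.~2.3]{Wieser} applied to the primitive vectors $\xi/\cont(\xi)$; compare \cite[Thm.~4.6]{ELMV}. For $\kappa=2$, note that $s^2=s/\overline{s}$ in $C$. By Hilbert's Theorem 90 the measure is then the image of the Haar measure on an adelic orbit of the norm one torus, which is the case of \cite[Thm.~7.1]{Wieser}; see also \cite[Thm.~7.4, Ex.~7.5]{Wieser} and \cite{HarcosMichel}. In \cite{Wieser} the orbits are translated by $g_\infty$ only. The extra factor $g_pg_q$ does not affect the conclusion, as it stays in a compact group normalizing $\BB^1(\A)$.

\subsection{Six factors}
Let $A\cong\Z^4$ be the group generated by
\begin{equation}\label{eq:A}
(c,1,c,c,c^2,1)\quad\text{and}\quad(1,c,c^{-1},c,1,c^2),\qquad c\in\{a,b\}.
\end{equation}
It acts on $X^2\times Y^4$ by right multiplication.

\begin{theorem}[Independence of the factors]\label{thm:dyn}
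Let $\mu$ be an $A$-invariant probability measure on $X^2\times Y^4$. Suppose that each of its six marginals is an average of homogeneous measures. Then almost every ergodic component of $\mu$ is a product of six homogeneous measures.
\end{theorem}

\section{From the dynamical version to the main theorem}\label{sec:deduction}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:dyn}]
For $(v,w)\in\mathcal{P}_D$ let $\Theta(v,w)$ be the point of $(\Sp)^2\times\mathcal{X}_2^4$ formed by $v/\sqrt{D}$, $w/\sqrt{D}$ and the shapes of the four lattices \eqref{eq:four}. By Lemma~\ref{lem:klein}, and since $P$ preserves uniform measures, it suffices to show that these points equidistribute.

Let $\pi=\pi_X^2\times\pi_Y^4$, and write $\phi_i=\phi_{\xi_i}$ for the six elements \eqref{eq:six}. Parts (ii)--(iv) of Proposition~\ref{prop:action} give $\Theta(s*v,t*w)=\pi(\Phi_{v,w}(s,t))$, where
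\[
\Phi_{v,w}(s,t)=\big(\phi_1(s),\phi_2(t),\phi_3(st^{-1}),\phi_4(st),\phi_5(s^2),\phi_6(t^2)\big)\in X^2\times Y^4.
\]
Let $\mu_{v,w}$ be the image under $\Phi_{v,w}$ of the Haar probability measure on $C\times C$. It is $A$-invariant by \eqref{eq:shift}. By part (i) of the proposition each $(s,t)$ permutes $\mathcal{P}_D$. So for any $F\in C_c((\Sp)^2\times\mathcal{X}_2^4)$,
\begin{equation}\label{eq:average}
\frac1{|\mathcal{P}_D|}\sum_{(v,w)\in\mathcal{P}_D}F(\Theta(v,w))
=\frac1{|\mathcal{P}_D|}\sum_{(v,w)\in\mathcal{P}_D}\int F\circ\pi\,d\mu_{v,w}.
\end{equation}

Consider any sequence of typical pairs with $D\to\infty$. Each of $s$, $t$, $st^{-1}$, $st$ is Haar distributed on $C$. By \eqref{eq:large}, Theorem~\ref{thm:linnik} therefore applies to all six marginals of $\mu_{v,w}$. Hence the measures $\mu_{v,w}$ are tight, and every limit $\mu$ satisfies the hypotheses of Theorem~\ref{thm:dyn}. That theorem and the last sentence of Section~\ref{sec:spaces} show that $\pi_*\mu$ is the uniform measure.

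It follows that $\int F\circ\pi\,d\mu_{v,w}$ tends to the integral of $F$ for the uniform measure. As the sequence was arbitrary, the convergence is uniform over typical pairs. By Lemma~\ref{lem:typical} the remaining pairs contribute $o(1)$ to \eqref{eq:average}.
\end{proof}

\section{Proof of Theorem~\ref{thm:dyn}}\label{sec:proof}

\subsection{Different speeds}

\begin{proposition}[Disjointness of speeds one and two]\label{prop:speeds}
Let $\nu$ be a probability measure on $X\times Y$ that is invariant and ergodic under the group generated by $(a,a^2)$ and $(b,b^2)$. Suppose that its marginal $m$ on $Y$ is homogeneous. Then $\nu$ is the product of its marginals.
\end{proposition}

\begin{proof}
Suppose not. A continuous function of compact support is uniformly close to its average over a small compact open subgroup of $\GL_2(\Q_p)$. After subtracting a constant and rescaling, we therefore find continuous functions $f:X\to[-1,1]$ and $h:Y\to[-1,1]$ that are invariant under $K_0=1+p^e\Mat_2(\Z_p)$ for some $e\ge1$ and satisfy
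\[
\int h\,dm=0,\qquad\int f(x)h(y)\,d\nu(x,y)=3\eps>0.
\]

Let $U<\SL_2(\Q_p)$ be the group of upper triangular unipotent matrices. Put $U_0=U\cap K_0$ and $U_i=a^{2i}U_0a^{-2i}$. These compact groups increase to $U$, and $[U_{i+1}:U_i]=p^4$. If a function $\psi$ on $Y$ is $U_0$-invariant, then $y\mapsto\psi(ya^{2i})$ is $U_i$-invariant.

For $M,N\ge1$ consider the vectors
\[
\ff(x)=\big(f(xa^ib^j)\big)_{i,j},\qquad\hh(y)=\big(h(ya^{2i}b^{2j})\big)_{i,j},
\]
indexed by $0\le i<M$ and $0\le j<N$. We equip $\R^{M\times N}$ with the inner product $\langle\zeta,\zeta'\rangle=\frac1{MN}\sum\zeta_{ij}\zeta'_{ij}$. Then $\|\ff\|,\|\hh\|\le1$, and $\hh$ is $U_0$-invariant. By the mean ergodic theorem for $\Z^2$ we can fix $M$ so that
\begin{equation}\label{eq:correlate}
\nu\big\{(x,y):\langle\ff(x),\hh(y)\rangle>2\eps\big\}\ge\tfrac{15}{16}\qquad\text{for all }N\ge M.
\end{equation}
We will next choose integers $r$ and $n$, and only then $N$.

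\medskip
\textsc{Step 1: Almost orthogonality.}
For $u\in U$ let $\psi_u(y)=\frac1M\sum_{i<M}h(ya^{2i})h(yua^{2i})$. Since $b$ commutes with $u$ and $a$,
\[
\langle\hh(y),\hh(yu)\rangle=\frac1N\sum_{j<N}\psi_u(yb^{2j}).
\]
As $b^2$ is ergodic for $m$, this converges in $L^2(m)$, when $N\to\infty$, to the constant
\[
\rho(u)=\int\psi_u\,dm=\frac1M\sum_{i<M}\int h(y)h(ya^{-2i}ua^{2i})\,dm(y).
\]
By \eqref{eq:HM} there is $r\ge0$ such that $\rho(u)<\eps^2/2$ for all $u\in U\setminus U_r$. Put $c_0=2\eps^{-2}p^{4r}>1$, fix $n>r$ with $p^n>2c_0$, and set
\[
\theta=c_0p^{-4n}<1.
\]
The set
\[
\Omega=\big\{y\in Y:\langle\hh(y),\hh(yu)\rangle\le\eps^2/2\text{ for all }u\in U_n\setminus U_r\big\}
\]
is $U_0$-invariant, and in its definition it suffices to let $u$ run through finitely many representatives modulo $U_0$. We can thus fix $N\ge M$ with $m(\Omega)\ge15/16$.

\medskip
\textsc{Step 2: A prescribed pattern is unlikely in $Y$.}
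For $\zeta\in\R^{M\times N}$ with $\|\zeta\|\le1$ define the $U_0$-invariant set
\[
S(\zeta)=\{y\in\Omega:\langle\zeta,\hh(y)\rangle>\eps\}.
\]
Let $y\in Y$, and suppose that $u_1,\dots,u_d\in U_n$ are distinct modulo $U_r$ and that all $yu_i$ lie in $S(\zeta)$. Cauchy--Schwarz and the definition of $\Omega$ give
\[
d^2\eps^2\le\Big\|\sum_{i=1}^d\hh(yu_i)\Big\|^2\le d+d^2\eps^2/2,
\]
so $d\le2\eps^{-2}$. Hence the set of $u\in U_n$ with $yu\in S(\zeta)$ has relative Haar measure at most $2\eps^{-2}p^{-4(n-r)}=\theta$. Since $m$ is $U_n$-invariant, averaging over $U_n$ yields
\begin{equation}\label{eq:onestep}
m(S(\zeta)\cap W)\le\theta\,m(W)\qquad\text{for every $U_n$-invariant Borel set }W\subseteq Y.
\end{equation}

It follows that for any finite set $J\subseteq\Z$ and any vectors $\zeta_j$ of norm at most one,
\begin{equation}\label{eq:manysteps}
m\big\{y: ya^{2nj}\in S(\zeta_j)\text{ for all }j\in J\big\}\le\theta^{|J|}.
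\end{equation}
Indeed, by $a$-invariance of $m$ we may assume that $\min J=0$. The conditions with $j\ge1$ then define a $U_n$-invariant set, and \eqref{eq:manysteps} follows from \eqref{eq:onestep} by induction on $|J|$.

\medskip
\textsc{Step 3: There are few patterns in $X$.}
We claim that there is a constant $R$ with the following property. For every $k\ge1$ there is a set $X_k\subseteq X$ with $|X_k|\le Rp^{2nk}$ such that each $x\in X$ admits some $x'\in X_k$ with
\begin{equation}\label{eq:cover}
\|\ff(xa^{nj})-\ff(x'a^{nj})\|\le\eps\qquad(0\le j<k).
\end{equation}

Consider the subgroup of $\HH^\times(\A)$ of elements with trivial component at $p$; it commutes with $a$ and $K_0$. As $X$ is compact, this subgroup has an open neighborhood $V$ of the identity such that $\|\ff(xg)-\ff(x)\|\le\eps$ for all $x\in X$ and $g\in V$. Cover $X$ by finitely many sets $x_\lambda K_0V$.

Let $K'<K_0$ consist of the matrices whose lower left entry is divisible by $p^{e+2(nk+M)}$. This subgroup has index $p^{2(nk+M)}$, and $a^{-i}K'a^i\subseteq K_0$ for $0\le i\le nk+M$. Let $X_k$ consist of the translates of the points $x_\lambda$ by representatives of $K_0/K'$. Every $x\in X$ lies in $x'K'g$ for some $x'\in X_k$ and $g\in V$. Then $\ff(xa^{nj})=\ff(x'a^{nj}g)$ for $0\le j<k$, because $f$ is $K_0$-invariant. This proves the claim.

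\medskip
\textsc{Step 4: Comparing the two counts.}
By \eqref{eq:correlate} and the choice of $N$, the set
\[
G=\{(x,y): y\in\Omega,\ \langle\ff(x),\hh(y)\rangle>2\eps\}
\]
has $\nu(G)\ge7/8$. Given $k$, let $J(x,y)$ be the set of $0\le j<k$ with $(xa^{nj},ya^{2nj})\in G$. By invariance of $\nu$, the mean of $k-|J(x,y)|$ is at most $k/8$. By Markov's inequality, $|J(x,y)|\ge3k/4$ on a set of $\nu$-measure at least $1/2$.

Take $(x,y)$ in this set and choose $x'\in X_k$ as in \eqref{eq:cover}. Then
\[
ya^{2nj}\in S\big(\ff(x'a^{nj})\big)\qquad\text{for all }j\in J(x,y).
\]
Thus $y$ lies in one of at most $2^k|X_k|$ sets of the form \eqref{eq:manysteps} with $|J|\ge3k/4$. As the marginal of $\nu$ on $Y$ is $m$, we obtain
\[
\tfrac12\le2^k\cdot Rp^{2nk}\cdot\theta^{3k/4}=R\big(2c_0^{3/4}p^{-n}\big)^k.
\]
Since $p^n>2c_0$, the right-hand side tends to zero as $k\to\infty$. This is a contradiction.
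\end{proof}

\subsection{Different directions}

\begin{lemma}[Non-proportional exponents]\label{lem:directions}
For $1\le i\le d$ let $T_i$ be an invertible mixing transformation of a probability space $(Z_i,m_i)$. Let $\chi_1,\dots,\chi_d:\Z^2\to\Z$ be pairwise linearly independent homomorphisms. If a probability measure $\nu$ on $\prod_iZ_i$ has marginals $m_i$ and is invariant under $\prod_iT_i^{\chi_i(n)}$ for all $n\in\Z^2$, then $\nu=m_1\otimes\dots\otimes m_d$.
\end{lemma}

\begin{proof}
By induction we may assume that $\nu$ projects to the product measure $m'$ on the first $d-1$ factors. Choose $n\ne0$ with $\chi_d(n)=0$. Then $\chi_i(n)\neq0$ for $i<d$, so $T=\prod_{i<d}T_i^{\chi_i(n)}$ is mixing for $m'$, and $\nu$ is invariant under $T\times\mathrm{id}$. For bounded measurable $F$ on $\prod_{i<d}Z_i$ and $h$ on $Z_d$, the mean ergodic theorem gives
\[
\int F\otimes h\,d\nu=\int\Big(\frac1N\sum_{j<N}F\circ T^j\Big)\otimes h\,d\nu\longrightarrow\int F\,dm'\int h\,dm_d.\qedhere
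\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
The group $A$ acts on each factor through $\langle a,b\rangle$ or $\langle a^2,b^2\rangle$, and homogeneous measures are ergodic for these groups by \eqref{eq:HM}. The marginals of the ergodic components of $\mu$ are ergodic, and they average to the marginals of $\mu$. By uniqueness of the ergodic decomposition on each factor, almost every ergodic component $\nu$ of $\mu$ has six homogeneous marginals. Fix such a $\nu$.

By \eqref{eq:A}, the projections of $\nu$ to the pairs of coordinates $(1,5)$ and $(2,6)$ satisfy the hypotheses of Proposition~\ref{prop:speeds}. So both are products of two homogeneous measures, and in particular they are mixing for $(a,a^2)$. Now group the coordinates into four blocks $(1,5)$, $(2,6)$, $3$, $4$, with transformations $(a,a^2)$, $(a,a^2)$, $a$, $a$. The two generators \eqref{eq:A} with $c=a$ give an action of $\Z^2$ on these blocks with exponents
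\[
n_1,\qquad n_2,\qquad n_1-n_2,\qquad n_1+n_2.
\]
By Lemma~\ref{lem:directions}, the measure $\nu$ is the product of its projections to the four blocks. Hence it is the product of its six marginals.
\end{proof}

\end{document}
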